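\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
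\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Threshold dynamics at every mass]{Threshold dynamics for the $3d$ cubic-quintic NLS at every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the solutions to the three-dimensional cubic-quintic NLS on the whole boundary of the region of positive virial: each one is an orbitally stable soliton or scatters in both time directions. In particular, the special solution that was asserted to exist on this boundary does not exist. We then extend the classification to a higher energy threshold, which is defined for every mass. Outside a bounded window of masses the new threshold is optimal. To the right of the window it is the energy of an unstable soliton, and at that level special solutions do occur.
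\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time dynamics of the equation
\begin{equation}\tag{NLS}\label{NLS}
(i\partial_t+\Delta)u=-|u|^2u+|u|^4u,\qquad u(0)=u_0\in H^1(\R^3).
\end{equation}
Its solutions are global \cite{Zhang} and conserve the mass and energy
\[
M(u)=\int_{\R^3}|u|^2\,dx,\qquad E(u)=\int_{\R^3}\tfrac12|\nabla u|^2-\tfrac14|u|^4+\tfrac16|u|^6\,dx.
\]
A solution \emph{scatters} forward (backward) in time if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$ ($t\to-\infty$). The basic examples that do not scatter are the solitons $e^{i\omega t}P_\omega$, where $P_\omega$ is the positive radial solution to
\begin{equation}\label{ground}
-\Delta P_\omega+\omega P_\omega-P_\omega^3+P_\omega^5=0,\qquad 0<\omega<\tfrac3{16}.
\end{equation}
We set $\OO_\omega=\{e^{i\theta}P_\omega(\cdot-y):\theta\in\R,\ y\in\R^3\}$ and $\beta(\omega)=\|P_\omega\|_{L^6}^6/\|\nabla P_\omega\|_{L^2}^2$.

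The known scattering results are phrased in terms of the virial
\[
V(f)=\|\nabla f\|_{L^2}^2-\tfrac34\|f\|_{L^4}^4+\|f\|_{L^6}^6
\]
and the function $\EE(m)=\inf\{E(f):M(f)=m,\ V(f)=0\}$. By \cite[Theorems~5.2 and~5.6]{KOPV}, $\EE$ is infinite below a certain mass $m_0$, is finite and strictly decreasing on $[m_0,\infty)$, and vanishes at a mass $m_2>m_0$. The infimum is attained by solitons or by certain rescaled solitons, and only by solitons when $m$ is near $m_2$. Let
\[
\K=\{(m,e):0<m<m_2,\ 0<e<\EE(m)\}.
\]

\begin{theorem}[Killip--Oh--Pocovnicu--Visan \cite{KOPV}; Killip--Murphy--Visan \cite{KMV}]\label{T:known}
Solutions with mass-energy in $\K$ scatter in both time directions. The same is true near each point of $\partial\K$ that is not attained by a soliton, and for all energies when the mass is at most slightly larger than $m_0$.
\end{theorem}

The soliton part of the boundary was taken up by Ardila and Murphy \cite{AM}. They work on the set $\partial\K_s$ of points of $\partial\K$ that have positive energy and are attained by exactly one $P_\omega$ and by no rescaled soliton. Their Theorem~1.4 asserts that each such point carries a solution $\G_\omega$ which scatters backward and converges to the soliton forward. Their Theorem~1.5 asserts that any solution there other than the soliton and $\G_\omega$ scatters.

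Our first result removes the three restrictions that define $\partial\K_s$. It also shows that the list of possible behaviors is shorter.

\begin{theorem}[Behaviors on $\partial\K$]\label{T:boundary}
Let $u$ be a solution with $(M(u),E(u))\in\partial\K$. Then either $u$ scatters in both time directions, or $u_0\in\OO_\omega$ for some $\omega$. In the second case, $P_\omega$ is a local minimizer of the energy at fixed mass and is orbitally stable in $H^1$.
\end{theorem}

\begin{remark}\label{R:error}
Thus $\G_\omega$ does not exist at any point of $\partial\K_s$. The discrepancy originates in \cite[Lemma~3.1]{AM} (numbering refers to the arXiv version). That lemma claims that the linearized energy is positive under the one-sided condition $\ip{h_1}{L_+(x\cdot\nabla P_\omega)}\geq0$, and $h=-x\cdot\nabla P_\omega$ is a counterexample; see \eqref{gram}. It is used in \cite[Appendix~A]{AM} to produce the real eigenvalue from which $\G_\omega$ is built. The issue is not vacuous: distinct branches of the soliton curve have distinct slopes $dE/dM=-\omega/2$, so $(m,\EE(m))\in\partial\K_s$ for all but countably many $m<m_2$ near $m_2$.
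\end{remark}

Special solutions belong instead to the unstable solitons. Below, \emph{symmetries} means space-time translations, phase rotations, and the time reversal $u(t)\mapsto\bar u(-t)$.

\begin{theorem}[Special solutions]\label{T:special}
Suppose $\partial_\omega M(P_\omega)<0$. There are radial solutions $\G_\omega^\pm$, with the mass and energy of $P_\omega$, and there is $\kappa>0$, such that
\[
\|\G^\pm_\omega(t)-e^{i\omega t}P_\omega\|_{H^1}\lesssim e^{-\kappa t}\quad(t\geq0)
\]
and $\|\nabla\G_\omega^-(t)\|_{L^2}<\|\nabla P_\omega\|_{L^2}<\|\nabla\G_\omega^+(t)\|_{L^2}$ for all $t\in\R$. Up to symmetries, these two and the soliton are the only solutions whose $H^1$ distance to $\OO_\omega$ tends to zero as $t\to\infty$.
\end{theorem}

To reach these solutions we must go above $\partial\K$. Write $f^\lambda(x)=\lambda^{3/2}f(\lambda x)$.

\begin{definition}
With the convention $\inf\emptyset=\infty$, we let
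\begin{align*}
\EE^*(m)&=\inf\{E(f):M(f)=m,\ V(f)=0,\ 3\|f\|_{L^6}^6<\|\nabla f\|_{L^2}^2\},\\
\TT&=\{f\in H^1:V(f^\lambda)<0\text{ for some }\lambda\in(0,1]\},\\
\Omega&=\{\omega:\beta(\omega)\leq\tfrac13\text{ and }E(P_\omega)=\EE^*(M(P_\omega))\}.
\end{align*}
We denote by $\omega_1$ the smallest solution to $\beta(\omega)=\frac13$, and we put $m_3=M(P_{\omega_1})$.
\end{definition}

The closure of $\K$ lies in $\{e\leq\EE^*(m)\}$, and $\EE^*(m)>\EE(m)$ whenever $m\in[m_0,m_2]$ and $\EE(m)$ is attained only by solitons (see Section~\ref{S:proofs}). Our main result is the following.

\begin{theorem}[Behaviors at and below $\EE^*$]\label{T:main}
Let $u$ be a nonzero solution, of any mass, with $E(u)\leq\EE^*(M(u))$.
\begin{enumerate}
\item If $u_0\in\TT$, then $u(t)\in\TT$ for all $t$ and $\inf_t\|u(t)\|_{L^4}>0$. In particular, $u$ scatters in neither time direction.
\item If $u_0\notin\TT$, then either $u$ scatters in both time directions, or $u$ equals $e^{i\omega t}P_\omega$ or $\G_\omega^-$ up to symmetries, for some $\omega\in\Omega$.
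\end{enumerate}
For $\omega\in\Omega$, the solution $\G_\omega^+$ falls under \textup{(i)}, while $\G_\omega^-$ falls under \textup{(ii)} and scatters backward in time.

Moreover, $(0,\omega_1]\subset\Omega$, and $\omega\mapsto M(P_\omega)$ is a bijection from $(0,\omega_1]$ onto $[m_3,\infty)$. For $m\geq m_3$, statement \textup{(ii)} fails at mass $m$ and every energy larger than $\EE^*(m)$.
\end{theorem}

For $\omega\leq\omega_1$ the result can also be expressed through the action $S_\omega=E+\frac\omega2M$, in the form familiar from the pure power NLS \cite{DM,DR}. In this form it persists a little past $\omega_1$.

\begin{theorem}[Behaviors at and below the soliton action]\label{T:well}
There exists $\omega_2>\omega_1$ such that the following holds whenever $0<\omega<\omega_2$ and $S_\omega(u)\leq S_\omega(P_\omega)$.
\begin{enumerate}
\item If $\|\nabla u_0\|_{L^2}<\|\nabla P_\omega\|_{L^2}$, then $u$ scatters in both time directions or equals $\G_\omega^-$ up to symmetries. The solution $\G_\omega^-$ scatters backward in time.
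\item If $\|\nabla u_0\|_{L^2}=\|\nabla P_\omega\|_{L^2}$, then $u_0\in\OO_\omega$.
\item If $\|\nabla u_0\|_{L^2}>\|\nabla P_\omega\|_{L^2}$, then $u$ scatters in neither time direction.
\end{enumerate}
\end{theorem}

Let us say what is left open. Theorem~\ref{T:main} is optimal for $m\geq m_3$, and also for $m\leq m_0$, where $\EE^*=\infty$. We do not claim optimality for $m_0<m<m_3$. In particular, we do not prove that every solution below the minimal soliton mass scatters. Likewise, Theorem~\ref{T:well} is false when $\partial_\omega M(P_\omega)>0$ (Remark~\ref{R:fail}), but we do not prove it for all $\omega$ with $\partial_\omega M(P_\omega)<0$. For orientation only, the numerics of \cite{KOPV} give $m_0\approx185$, $m_3\approx190$, $m_2\approx240$ and $\omega_1\approx0.024$, with $\partial_\omega M$ changing sign near $0.026$.

The monotonicity of $\beta$, conjectured in \cite{KOPV}, would give $\Omega=(0,\omega_1]$. It is asserted in the preprint \cite{ZWZ}, which we do not use. (That preprint places the change of stability at $\beta=\frac13$, which is incompatible with Theorem~\ref{T:well}.)

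Several of our tools come from earlier work. Stable sets of local minimizers with positive energy, as well as mountain pass solitons, were found for \eqref{NLS} by Jeanjean and Lu \cite{JL}. Splitting $\{V=0\}$ according to the second derivative along dilations is standard in the study of normalized solutions \cite{Soave}, and potential wells go back to \cite{PS}. The overall scheme is that of Kenig--Merle \cite{KM} and Duyckaerts--Merle \cite{DM}. We extract minimal solutions by weak limits, in the spirit of \cite{DKM}, using a scattering criterion modeled on \cite{Tao,DoMu}. For rigidity we use an interaction virial estimate (cf.\ \cite{DoMu}), which makes it unnecessary to track a spatial center. We then count the excursions away from the soliton, somewhat as in the one-pass theorem of \cite{NS}. This count tolerates a virial that vanishes away from the soliton or is slightly negative near it.

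Section~\ref{S:prelim} collects the local theory, the variational analysis, and the virial estimate. Sections~\ref{S:spectral} and~\ref{S:mod} describe the flow near an unstable soliton. Section~\ref{S:cc} proves that nonscattering solutions on the inner side of the threshold converge to a soliton, and Section~\ref{S:special} identifies all such solutions. Section~\ref{S:proofs} completes the proofs.

\subsection*{Notation}
We abbreviate
\[
A(f)=\|\nabla f\|_{L^2}^2,\qquad B(f)=\|f\|_{L^4}^4,\qquad D(f)=\|f\|_{L^6}^6,\qquad f_\mu(x)=f(x/\mu),
\]
and we put $A_\omega=A(P_\omega)$ and $d(\omega)=S_\omega(P_\omega)$. We regard $H^1$ as a real space, with $\ip fg=\RE\int f\bar g$ and $h=h_1+ih_2$. Distances are measured in $H^1$. The norm of $S^0(I)$ is the supremum of the admissible Strichartz norms on $I\times\R^3$. Finally, $\|u\|_{S^1}=\|u\|_{S^0}+\|\nabla u\|_{S^0}$ and $X(I)=L^8_tL^4_x(I\times\R^3)$.

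\section{Preliminaries}\label{S:prelim}

\subsection{Well-posedness and a scattering criterion}
Solutions to \eqref{NLS} are unique in $C_tH^1_x$ and lie in $S^1(I)$ for bounded $I$; see \cite{Zhang} and \cite[Theorem~1.1]{KOPV}. They are bounded in $H^1$ because
\begin{equation}\label{coercive}
E(f)+M(f)\geq\tfrac12\|f\|_{H^1}^2.
\end{equation}
The nonlinearity is a polynomial in $u$ and $\bar u$, so the local theory makes $u_0\mapsto u$ a smooth map from $H^1$ to $C([-1,1];H^1)$.

We need two facts about the equation $(i\partial_t+\Delta)w=|w|^4w$. First, if $\|\nabla w(t_0)\|_{L^2}\leq K$, then $\|\nabla w\|_{S^0(\R)}\leq L=L(K)$ by \cite{CKSTT}. Second, suppose $\tilde w$ has the same data and solves the equation on $I\ni t_0$ up to an error $F$. If $\|\nabla\tilde w\|_{S^0(I)}\leq2L$ and $\|\nabla F\|_{L_t^{8/5}L_x^{4/3}}$ is small in terms of $L$, then $\|\nabla(\tilde w-w)\|_{S^0(I)}\leq L/2$ by \cite[Theorem~3.8]{KV}.

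\begin{lemma}\label{L:criterion}
For $K>0$ there are $\eta_1,\eps_1,T>0$ such that every solution with $\|u\|_{L^\infty_tH^1_x}\leq K$ has the following properties.
\begin{enumerate}
\item $\|u\|_{S^1(I)}$ is bounded in terms of $K$ and $\|u\|_{X(I)}$.
\item If $\|e^{i(t-t_0)\Delta}u(t_0)\|_{X([t_0,\infty))}\leq\eta_1$ for some $t_0$, then $u$ scatters forward.
\item If $u$ does not scatter forward, there is $\tau(u)$ such that $\|u\|_{L^\infty_tL^4_x([t_0,t_0+T]\times\R^3)}\geq\eps_1$ for all $t_0\geq\tau(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the nonlinearity as $qu$ with $q=|u|^4-|u|^2$. By H\"older and Sobolev,
\[
\|q\|_{L^4_tL^2_x}\lesssim\|u\|_X^2+\|\nabla u\|_{S^0}^4,\qquad
\|\nabla(|u|^2u)\|_{L_t^{8/5}L_x^{4/3}}\lesssim\|u\|_X^2\|\nabla u\|_{S^0}.
\]
As in \cite{Zhang,TVZ}, we treat the cubic term as an error. A continuity argument gives $\eta_0(K)>0$ such that
\begin{equation}\label{smallX}
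\|u\|_{X(I)}\leq\eta_0\quad\Longrightarrow\quad\|\nabla u\|_{S^0(I)}+\|q\|_{L^4_tL^2_x(I\times\R^3)}\leq C(K).
\end{equation}
Since $\|qu\|_{L_t^{8/5}L_x^{4/3}}\leq\|q\|_{L^4_tL^2_x}\|u\|_{S^0}$, Strichartz estimates and a subdivision of $I$ give (i).

The dispersive estimate and the Hardy--Littlewood--Sobolev inequality yield
\begin{equation}\label{HLS}
\Big\|\int_I\|e^{i(t-s)\Delta}(qu)(s)\|_{L^4}\,ds\Big\|_{L^8_t(\R)}\lesssim\|q\|_{L^4_tL^2_x(I\times\R^3)}\|u\|_{X(I)}.
\end{equation}
Suppose $\|u\|_{X([t_0,t_1])}\leq\eta_0$. Cut $[t_0,t_1]$ into $C(K)$ intervals on which $q$ is small, and apply \eqref{HLS} on them successively. Under the hypothesis of (ii), this gives $\|u\|_{X([t_0,t_1])}\leq C'(K)\eta_1$. For small $\eta_1$, continuity then shows $u\in X([t_0,\infty))$, and (i) implies scattering.

For (iii), suppose the stated bound fails for arbitrarily large $t_0$, and put $t_1=t_0+T$. Then
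\[
e^{i(t-t_1)\Delta}u(t_1)=e^{it\Delta}u_0+F_1(t)+F_2(t),
\]
where $F_1$ and $F_2$ are the Duhamel integrals over $[0,t_0]$ and $[t_0,t_1]$. The first term is small in $X([t_1,\infty))$ when $t_0$ is large. Next, $F_1$ is a free solution with $L^2$ norm at most $2K$. As $\|qu\|_{L^1}\leq C(K)$, it obeys $\|F_1(t)\|_{L^\infty}\leq C(K)T^{-1/2}$ for $t\geq t_1$. Hence
\[
\|F_1\|_{X([t_1,\infty))}\leq\|F_1\|_{L^{8/3}_tL^4_x}^{1/3}\sup_{t\geq t_1}\|F_1(t)\|_{L^4}^{2/3}\leq C(K)T^{-1/6}.
\]
Finally, $\|F_2\|_X\leq C(K)T^{1/8}\eps_1$ by \eqref{smallX} and \eqref{HLS}, once $T^{1/8}\eps_1\leq\eta_0$. Taking $T$ large and then $\eps_1$ small, we obtain scattering from (ii).
\end{proof}

In particular, $u$ scatters forward if and only if $\|u(t)\|_{L^4}\to0$ as $t\to\infty$.

\subsection{Weak limits}
If $f_n\rightharpoonup\phi$ in $H^1$ and $r_n=f_n-\phi$, the Brezis--Lieb lemma \cite{BL} gives
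\begin{equation}\label{BL}
\Phi(f_n)=\Phi(\phi)+\Phi(r_n)+o(1)\qtq{for}\Phi\in\{M,A,B,D\}.
\end{equation}
Summing the Sobolev inequality over unit balls gives
\begin{equation}\label{lions}
B(f)\lesssim\|f\|_{H^1}^2\sup_{y}\|f\|_{L^4(|x-y|<1)}^2.
\end{equation}
So a bounded sequence with $B(f_n)\gtrsim1$ has a nonzero weak limit after translations. The next lemma replaces the nonlinear profile decomposition and needs no restriction on the mass.

\begin{lemma}\label{L:bubble}
Let $u_n$ be solutions that do not scatter forward, with $\|u_n\|_{L^\infty_tH^1_x}\leq K$, and let $t_n\geq\tau(u_n)$. Along a subsequence, $u_n(t_n,\cdot+x_n)\rightharpoonup\phi$ for some $x_n\in\R^3$, where the solution with data $\phi$ does not scatter forward.
\end{lemma}

\begin{proof}
We first note that the flow is weakly continuous. Suppose $v_n$ are solutions with $v_n(0)\rightharpoonup\psi$. On a compact interval, $v_n$ is bounded in $S^1$ by Lemma~\ref{L:criterion}(i), and $\partial_tv_n$ is bounded in $L^\infty_tH^{-1}_x$. By Arzel\`a--Ascoli, a subsequence converges in $C_tL^5_{\rm loc}$. The limit lies in $S^1$ and solves \eqref{NLS}, so it is the solution with data $\psi$.

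Now translate time so that $t_n=0$. By Lemma~\ref{L:criterion}(iii) and \eqref{lions}, for each integer $k\geq0$ there are $t_n^k\in[kT,(k+1)T]$ and $x_n^k$ with
\[
\|u_n(t_n^k)\|_{L^4(|x-x_n^k|<1)}\geq c(K)>0.
\]
Pass to a diagonal subsequence along which $t_n^k\to t^k$, $u_n(0,\cdot+x_n^k)\rightharpoonup\phi^k$, and each difference $x_n^k-x_n^l$ converges or tends to infinity. The solution $v^k$ with data $\phi^k$ obeys $\|v^k(t^k)\|_{L^4}\geq c(K)$. Therefore $M(\phi^k)\gtrsim_K1$ by Gagliardo--Nirenberg.

Call $k$ and $l$ equivalent if $x_n^k-x_n^l$ converges. Inequivalent profiles are asymptotically orthogonal in $L^2$, so there are only finitely many classes, and one of them is infinite. The solutions in that class are translates of a single solution $v$, and $\limsup_{t\to\infty}\|v(t)\|_{L^4}>0$.
\end{proof}

\subsection{Variational analysis}
We take the following facts from \cite[Section~2]{KOPV}, chiefly Theorem~2.2 there. Here
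\[
L_+=-\Delta+\omega-3P_\omega^2+5P_\omega^4,\qquad L_-=-\Delta+\omega-P_\omega^2+P_\omega^4.
\]

\begin{proposition}[\cite{KOPV}]\label{P:KOPV}\leavevmode
\begin{enumerate}
\item If \eqref{ground} has a positive $H^1$ solution for some real $\omega$, then $0<\omega<\frac3{16}$ and the solution is a translate of $P_\omega$. The function $P_\omega$ is smooth and decays exponentially, and $\omega\mapsto P_\omega\in H^1$ is real analytic.
\item We have $V(P_\omega)=0$, $d(\omega)=\frac13A_\omega$, and
\begin{equation}\label{dprime}
d'(\omega)=\tfrac12M(P_\omega)=\tfrac{1+\beta(\omega)}{2\omega}d(\omega),\qquad\partial_\omega M(P_\omega)<\tfrac{3\beta(\omega)-1}{2\omega}M(P_\omega).
\end{equation}
Moreover, $\beta\to0$ as $\omega\to0$, $\beta\to\infty$ as $\omega\to\frac3{16}$, and $M(P_\omega)\to\infty$ in both limits.
\item If $A(f)=A_\omega$, then $S_\omega(f)\geq d(\omega)$, with equality only for $f\in\OO_\omega$.
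\item $L_-\geq0$, with kernel spanned by $P_\omega$. The operator $L_+$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by the $\partial_jP_\omega$.
\end{enumerate}
\end{proposition}

It follows that only finitely many $P_\omega$ have a given mass. Applying (iii) to $f_\mu$ with $\mu=A_\omega/A(f)$, we also find
\begin{equation}\label{sharp}
S_\omega(f)\geq\tfrac12A(f)-\tfrac16A(f)^3A_\omega^{-2}\qtq{for all}f\in H^1.
\end{equation}

For $f\neq0$ we introduce
\begin{align*}
p_f(\lambda)&=E(f^\lambda)=\tfrac12A\lambda^2-\tfrac14B\lambda^3+\tfrac16D\lambda^6,\\
v_f(\lambda)&=\lambda^{-2}V(f^\lambda)=\lambda^{-1}p_f'(\lambda)=A-\tfrac34B\lambda+D\lambda^4,
\end{align*}
and $J(f)=\max_{[0,1]}p_f$. The function $v_f$ is strictly convex, and $v_f'(1)=3D-A$ if $V(f)=0$. The set $\TT$ is open, and outside it we have $J=E$ and $V\geq0$. The nonzero functions outside $\TT$ with zero virial form the set
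\[
\NN=\{f\neq0:V(f)=0,\ 3D(f)\leq A(f)\}.
\]

\begin{lemma}\label{L:var}\leavevmode
\begin{enumerate}
\item If $f\in\NN$ and $M(f)<m$, then $E(f)>\EE^*(m)$. In particular, $\EE^*$ is nonincreasing.
\item If $f\in\TT$ and $M(f)\leq m$, then $J(f)\geq\EE^*(m)$. Also, $B(f)M(f)\gtrsim1$ on $\TT\cup\NN$.
\item If $\beta(\omega)\leq\frac13$, then $E(P_\omega)\geq\EE^*(M(P_\omega))$.
\item If $\omega\leq\omega_1$, then $S_\omega\geq d(\omega)$ on $\NN$, with equality only on $\OO_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a two-parameter rescaling, as in \cite{KOPV}. Let $f\in\NN$ and $b_0=D(f)/A(f)$. For $0<b\leq\frac13$, put $f_{[b]}=af_\mu$, where $a,\mu>0$ solve
\[
a^4\mu^2b_0=b,\qquad a^2\mu^2(1+b_0)=1+b.
\]
Then $V(f_{[b]})=0$, $D(f_{[b]})=bA(f_{[b]})$, and $f_{[b_0]}=f$. The quantities $s=D/A^3$ and $\sigma=B^2/(MD)$ do not depend on $b$, and so
\[
E(f_{[b]})=\frac{(1-b)\sqrt b}{6\sqrt s},\quad M(f_{[b]})=\frac{16(1+b)^2}{9\sigma\sqrt{sb}},\quad
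\nu(b):=\frac{B(f_{[b]})}{4M(f_{[b]})}=\frac{3\sigma b}{16(1+b)}.
\]
Differentiating gives
\begin{equation}\label{db}
\partial_bM<0\qtq{and}\partial_bE=-\tfrac12\nu(b)\,\partial_bM\qtq{for}0<b<\tfrac13.
\end{equation}
Since $M(f_{[b]})\to\infty$ as $b\to0$, this proves (i).

For (iv), observe that $\nu=\nu(b)$ is increasing, lies in $(0,\frac3{16})$ because $\sigma\leq1$, and satisfies $S_\nu(f_{[b]})=\frac13A(f_{[b]})$. Hence \eqref{sharp} gives $A(f_{[b]})\geq A_\nu$. By \eqref{db},
\[
\partial_bS_\omega(f_{[b]})=\tfrac12(\omega-\nu(b))\,\partial_bM.
\]
If $\nu(b_*)=\omega$ for some $b_*\leq\frac13$, then $S_\omega(f)\geq S_\omega(f_{[b_*]})\geq d(\omega)$. Equality forces $b_0=b_*$ and $A(f)=A_\omega$, so that $f\in\OO_\omega$. Otherwise $\nu=\nu(\frac13)<\omega$, and
\[
S_\omega(f)\geq S_\omega(f_{[1/3]})=\tfrac13A(f_{[1/3]})\big[1+\tfrac23(\tfrac\omega\nu-1)\big]>d(\nu)(\tfrac\omega\nu)^{2/3}\geq d(\omega).
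\]
The last step uses \eqref{dprime} and the fact that $\beta\leq\frac13$ on $(0,\omega_1]$.

If $f\in\TT$, the first zero $\lambda_0<1$ of $v_f$ is simple. Thus $f^{\lambda_0}$ is a competitor for $\EE^*(M(f))$, and $J(f)\geq E(f^{\lambda_0})\geq\EE^*(m)$. On $\TT\cup\NN$ we have $A\leq B$, whence $B\lesssim M^{1/2}A^{3/2}\leq M^{1/2}B^{3/2}$. This proves (ii).

Finally, $V'(P_\omega)=-2\omega P_\omega-P_\omega^3+4P_\omega^5$ is not a multiple of $P_\omega$. So $P_\omega$ is a limit of functions with the same mass and negative virial. By (ii), $J(P_\omega)\geq\EE^*(M(P_\omega))$. If $\beta\leq\frac13$, then $J(P_\omega)=E(P_\omega)$, which gives (iii).
\end{proof}

\begin{lemma}\label{L:invariant}
Let $u\neq0$ be a solution with $E(u)\leq\EE^*(M(u))$. Then $u(t)\in\TT$ for all $t$ or for no $t$.
\end{lemma}

\begin{proof}
Put $e=E(u)$ and $\Sigma=\{f:M(f)=M(u)\}$. If $f\in\Sigma\setminus\TT$ is a limit of points of $\Sigma\cap\TT$, then $E(f)=J(f)\geq e$ by Lemma~\ref{L:var}(ii). So $\TT$ is relatively open and closed in $\Sigma\cap\{E<e\}$.

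If the lemma fails, some $f=u(t_0)\notin\TT$ is a limit of points $u(t_n)\in\TT$. This $f$ is not a critical point of $E|_\Sigma$, for otherwise $u$ would be a standing wave. By the implicit function theorem, $f$ has a neighborhood $\mathcal U$ in $\Sigma$ such that $\mathcal U\cap\{E<e\}$ is connected and dense in $\mathcal U\cap\{E\leq e\}$. The first set contains $f^\lambda\notin\TT$ for $\lambda<1$ close to $1$, so it is disjoint from $\TT$. Since $\TT$ is open, the second set is also disjoint from $\TT$. This is a contradiction.
\end{proof}

For $m>0$ and finite $e\leq\EE^*(m)$, we define
\[
\W(m,e)=\{f\notin\TT:M(f)\leq m,\ E(f)\leq e\}.
\]
This set is closed, bounded, and invariant under the flow. By Lemma~\ref{L:var}(ii),
\begin{equation}\label{Jtest}
M(g)\leq m\qtq{and}J(g)<e\qquad\Longrightarrow\qquad g\in\W(m,e).
\end{equation}
In particular, $g\in\W(m,e)$ if $g$ has the same $M,B,D$ as some $f\in\W(m,e)$ and $A(g)<A(f)$. Lemma~\ref{L:var}(i) and (iii) show that
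\begin{equation}\label{solitoninW}
P_\omega\in\W(m,e)\qquad\Longrightarrow\qquad\omega\in\Omega\qtq{and}(M(P_\omega),E(P_\omega))=(m,e).
\end{equation}

The next lemma is a variant of an observation in \cite{KMV}.

\begin{lemma}\label{L:zero}
Let $u\neq0$ be a solution in $\W(m,e)$ with $V(u(t))=0$ for $0\leq t\leq1$. Then $u_0\in\OO_\omega$ for some $\omega$.
\end{lemma}

\begin{proof}
Fix $t\in[0,1]$ and let $f=u(t)$. Then $f$ minimizes $A$ among functions with the same $M,B,D$, since a better competitor would lie in $\W(m,e)$ and have negative virial. Hence $g=|f|$ is also a minimizer, and $A(g)=A(f)$. The functions $g,g^3,g^5$ are linearly independent, so
\[
-\Delta g=(c_1+c_2g^2+c_3g^4)g
\]
for some constants $c_j$. By elliptic regularity \cite{BK} and the strong maximum principle, $g$ is smooth and positive. The identity $|\nabla f|^2=|\nabla g|^2+g^2|\nabla(f/g)|^2$ now shows that $f/g$ is constant.

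Thus the current $\IM(\bar u\nabla u)$ vanishes for $t\in[0,1]$, and $|u(t)|$ does not depend on $t$. Inserting $u=e^{i\theta(t)}g$ in \eqref{NLS}, we see that $g$ is a positive solution to \eqref{ground} for some $\omega$.
\end{proof}

\begin{lemma}\label{L:split}
Let $e\leq\EE^*(m)$ be finite. Suppose $f_n\notin\TT$, $M(f_n)\leq m$, $\limsup E(f_n)\leq e$, and $f_n\rightharpoonup\phi\neq0$. Then $\phi\in\W(m,e)$. If also $V(f_n)\to0$, then $A(f_n-\phi)\to0$.
\end{lemma}

\begin{proof}
Let $r_n=f_n-\phi$, and pass to a subsequence along which $M,A,B,D$ of $r_n$ converge. Then $p_{r_n}$ converges to a polynomial $q$. By \eqref{BL}, $p=p_\phi+q$ is nondecreasing and at most $e$ on $[0,1]$. If $A(r_n)\to0$, then $q=0$ and we are done. So assume $\lim A(r_n)>0$.

We claim that $q'>0$ on $(0,1]$. This is clear if $M(r_n)\to0$, since then $B(r_n)\to0$. Otherwise $M(\phi)<m$ and $\lim M(r_n)<m$. Both $p_\phi'$ and $q'$ are positive for small $\lambda>0$. Suppose their product has a first zero $\lambda_0\in(0,1]$. Let $g_n=\phi^{\lambda_0}$ if $p_\phi'(\lambda_0)=0$, and $g_n=r_n^{\lambda_0}$ otherwise, so that $V(g_n)\to0$. For fixed $\mu>1$ close to $1$ and large $n$, the function $(g_n)_\mu$ has mass at most $m$, and
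\[
V((g_n)_\mu)=(\mu-\mu^3)A(g_n)+\mu^3V(g_n)<0.
\]
Hence $J((g_n)_\mu)\geq e$. Letting $n\to\infty$ and then $\mu\downarrow1$, we find that one of $p_\phi(\lambda_0)$ and $q(\lambda_0)$ is at least $e$. Both are positive, which contradicts $p\leq e$. The claim follows.

Consequently $p_\phi<e$ on $(0,1]$, and $\phi\in\W(m,e)$ by \eqref{Jtest}. In this case we also have $\lim V(f_n)=V(\phi)+q'(1)>0$, which proves the last assertion.
\end{proof}

For Theorem~\ref{T:well} we use the potential well
\[
\W_\omega=\{f:S_\omega(f)\leq d(\omega),\ A(f)\leq A_\omega\}.
\]
It is invariant under the flow by Proposition~\ref{P:KOPV}(iii). By \eqref{sharp}, $S_\omega\geq\frac13A$ whenever $A\leq A_\omega$. Since $\frac\omega2M\leq S_\omega+\frac14\sqrt{MD}$ and $D\lesssim A^3$, the well is bounded, locally uniformly in $\omega$. The same inequalities show that a sequence in $\W_\omega$ with $S_\omega\to0$ tends to zero in $H^1$.

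\begin{lemma}\label{L:well}
Let $\omega_n\to\omega\in(0,\frac3{16})$ and $f_n\in\W_{\omega_n}$.
\begin{enumerate}
\item If $f_n\rightharpoonup\phi\neq0$, then $\phi\in\W_\omega$, and $f_n-\phi\in\W_\omega$ for large $n$.
\item If $\omega\leq\omega_1$, $A(f_n)\gtrsim1$, and $\limsup V(f_n)\leq0$, then $\dist(f_n,\OO_\omega)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), \eqref{BL} gives $0<A(\phi)\leq A_\omega$, and $A(f_n-\phi)<A_\omega$ for large $n$. Hence $S_\omega(\phi)>0$ and $S_\omega(f_n-\phi)\geq0$. Both assertions now follow from \eqref{BL}.

For (ii), we first show that $V(f)>0$ for every $f\in\W_\omega\setminus(\OO_\omega\cup\{0\})$. Since $S_\omega(f)\geq\frac13A(f)$, the function
\[
\mu\mapsto S_\omega(f_\mu)=\tfrac\mu2A(f)+\mu^3\big(S_\omega(f)-\tfrac12A(f)\big)
\]
is strictly increasing on $(0,1]$. For small $\mu$ we have $v_{f_\mu}>0$ on $[0,1]$. Suppose $\mu\leq1$ is the first value for which $v_{f_\mu}$ has a zero $\lambda\in(0,1]$. Then $(f_\mu)^\lambda\in\NN$, and Lemma~\ref{L:var}(iv) gives
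\[
d(\omega)\leq S_\omega((f_\mu)^\lambda)\leq S_\omega(f_\mu)\leq S_\omega(f)\leq d(\omega).
\]
This forces $\lambda=\mu=1$ and $f\in\OO_\omega$, which was excluded.

Under the hypotheses of (ii), $B(f_n)\gtrsim1$. After translating and passing to a subsequence, $f_n\rightharpoonup\phi\neq0$. By (i), $V(f_n-\phi)\geq0$ for large $n$, so $V(\phi)\leq0$ and $\phi\in\OO_\omega$. Then $S_\omega(f_n-\phi)\to0$, and the convergence is strong.
\end{proof}

\subsection{Interaction virial identity}
Write $\rho=|u|^2$ and $j=2\IM(\bar u\nabla u)$. The momentum $Z(u)=\int j\,dx$ is conserved. We call a solution \emph{compact on $I$} if every sequence $u(t_n)$ with $t_n\in I$ has a subsequence that converges in $H^1$ after translations.

\begin{lemma}\label{L:virial}
Let $u\neq0$ be compact on $I$, with $Z(u)=0$. Let $\OO$ be a finite union of orbits $\OO_\omega$, and put $\delta(t)=\dist(u(t),\OO)$, or $\delta\equiv1$ if $\OO=\emptyset$. For every $\eps>0$ there is $\II\in C^1(I)$ such that
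\[
|\II(t)|\leq C_\eps\delta(t)\qtq{and}|\II'(t)-V(u(t))|\leq\eps\delta(t)\qtq{for}t\in I.
\]
\end{lemma}

\begin{proof}
Choose $w\in C_c^\infty(\R^3)$ with $w=|x|^2$ on the unit ball. For $R\geq1$ set $w_R=R^2w(\cdot/R)$ and
\[
\II_R(u)=\iint\rho(y)\,\nabla w_R(x-y)\cdot j(x)\,dx\,dy.
\]
This functional is Lipschitz on bounded sets and vanishes on $\OO$. The local conservation laws
\[
\partial_t\rho=-\nabla\cdot j,\qquad\partial_tj_k=\partial_k\Delta\rho-4\partial_l\RE(\partial_k\bar u\,\partial_lu)-\partial_k(\tfrac43\rho^3-\rho^2)
\]
give $\frac d{dt}\II_R(u)=F_R(u)$, where
\begin{align*}
F_R(u)={}&\iint\partial_{kl}w_R(x-y)\big[4\rho(y)\RE(\partial_k\bar u\,\partial_lu)(x)-j_k(y)j_l(x)\big]\,dx\,dy\\
&+\iint\rho(y)\big[\Delta w_R(x-y)(\tfrac43\rho^3-\rho^2)(x)-\Delta^2w_R(x-y)\rho(x)\big]\,dx\,dy.
\end{align*}
With $|x|^2$ in place of $w_R$, this expression becomes $F_\infty=8MV-2|Z|^2$. Both $F_R$ and $F_\infty$ are translation invariant. Both vanish on $\OO$; for $F_R$, apply the identity to a soliton.

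The difference $\Gamma_R=F_R-F_\infty$ is a finite sum of terms
\[
\iint k_R(x-y)\,a[u](x)\,b[u](y)\,dx\,dy.
\]
Here $k_R$ is bounded uniformly in $R$ and vanishes on $\{|x|<R\}$, while $a,b$ are among $\rho,\rho^2,\rho^3,j_k,\RE(\partial_k\bar u\,\partial_lu)$. On the support of the integrand, $|x|\geq R/2$ or $|y|\geq R/2$. Each density is at least quadratic. So for $f,g$ in a fixed compact subset of $H^1$ we have $\|a[f]-a[g]\|_{L^1}\lesssim\|f-g\|_{H^1}$ and
\[
\|a[f]\|_{L^1(|x|\geq R/2)}=o(1),\qquad\|a[f]-a[g]\|_{L^1(|x|\geq R/2)}=o(1)\|f-g\|_{H^1},
\]
uniformly as $R\to\infty$. Therefore
\begin{equation}\label{GammaR}
|\Gamma_R(f)|=o(1)\qtq{and}|\Gamma_R(f)-\Gamma_R(g)|=o(1)\|f-g\|_{H^1}.
\end{equation}

Choose $x(t)$ to maximize the mass of $u(t)$ in the unit ball about $x(t)$. Then the functions $f(t)=u(t,\cdot+x(t))$ form a precompact set. When $\delta(t)$ is below a small fixed constant, a nearest point $g(t)\in\OO$ to $f(t)$ has bounded center, so these points also form a precompact set. For such $t$ we use the second bound in \eqref{GammaR}, and for all other $t$ the first. We obtain $|\Gamma_R(u(t))|=o(1)\delta(t)$ uniformly on $I$. It remains to take $\II=\II_R(u)/(8M(u))$ with $R$ large.
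\end{proof}

\section{Spectral properties at an unstable soliton}\label{S:spectral}

In this section and the next, we assume $\partial_\omega M(P_\omega)<0$ and write $P=P_\omega$. The linearization of \eqref{NLS} at $e^{i\omega t}P$ is
\[
\partial_th+\LL h=0,\qquad\LL h=-L_-h_2+iL_+h_1.
\]
Its flow preserves the form $\F(g,h)=\ip{L_+g_1}{h_1}+\ip{L_-g_2}{h_2}$, and $\ker\LL$ is spanned by $iP$ and the $\partial_jP$. With $\Lambda P=x\cdot\nabla P+\frac32P$, we have
\[
L_+\partial_\omega P=-P,\qquad L_+(x\cdot\nabla P)=-2\Delta P,\qquad L_+\Lambda P=V'(P).
\]
Consequently
\begin{equation}\label{gram}
\begin{gathered}
\ip{L_+(x\cdot\nabla P)}{x\cdot\nabla P}=-A_\omega,\qquad\ip{L_+(x\cdot\nabla P)}{\Lambda P}=2A_\omega,\\
\ip{L_+\Lambda P}{\Lambda P}=(3\beta(\omega)-1)A_\omega.
\end{gathered}
\end{equation}
Choose $c\in\R$ so that $\chi_\omega=x\cdot\nabla P-c\,\partial_\omega P$ is orthogonal to $P$. Then
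\begin{equation}\label{chi}
\ip{L_+\chi_\omega}{\chi_\omega}=-A_\omega+\tfrac12c^2\,\partial_\omega M(P_\omega)<0.
\end{equation}

\begin{lemma}\label{L:coercive}
Let $\chi\in H^1$ be real and radial, with $\ip{L_+\chi}\chi<0$. There are $c,C>0$ such that, for all $h\in H^1$,
\[
\F(h,h)\geq c\|h\|_{H^1}^2-C\big(\ip{L_+h_1}\chi^2+\ip{h_2}P^2+|\ip{h_1}{\nabla P}|^2\big).
\]
For $\chi=\chi_\omega$, the constants are locally uniform in $\omega$.
\end{lemma}

\begin{proof}
As $L_+$ has only one negative direction, its form is nonnegative on the hyperplane $\{g:\ip{L_+g}\chi=0\}$. A null vector in this hyperplane is $L_+$-orthogonal both to the hyperplane and to $\chi$, so it lies in $\ker L_+$. Thus $\F$ is positive definite on the subspace where the five linear functionals above vanish. Since $\F$ is a compact perturbation of an equivalent inner product on $H^1$, it is coercive there. The stated inequality follows by splitting off a finite-dimensional component. It is stable under small changes of $\omega$.
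\end{proof}

\begin{lemma}\label{L:spectrum}
There are $\kappa>0$ and a radial $e_+=e_1+ie_2\in H^2$ with $\LL e_+=\kappa e_+$ such that the following hold.
\begin{enumerate}
\item There is a bounded projection $\pi$ onto $\R e_+$, commuting with the linearized flow, such that $\|e^{t\LL}(1-\pi)\|_{H^1\to H^1}\lesssim1+t$ for $t\geq0$.
\item $\ip{-\Delta P}{e_1}>0$. If $\beta(\omega)\leq\frac13$, then also $\ip{V'(P)}{e_1}<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimize $\ip{L_+g}g$ over real radial $g\in H^1$ with $g\perp P$ and $\ip{L_-^{-1}g}g=1$. Such $g$ satisfy $\|g\|_{L^2}^2\leq\ip{L_-g}g^{1/2}\lesssim\|g\|_{H^1}$, so minimizing sequences are bounded. By \eqref{chi}, the infimum is a negative number $-\kappa^2$. Both forms are weakly lower semicontinuous, so it is attained at some $e_1$, and
\[
L_+e_1=-\kappa^2L_-^{-1}e_1+c'P
\]
for some $c'\in\R$. Setting $e_2=\kappa^{-1}L_+e_1$, we get $L_-e_2=-\kappa e_1$. Hence $\LL e_+=\kappa e_+$ and $\LL\bar e_+=-\kappa\bar e_+$.

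We have $\F(e_1,e_1)=-\kappa^2$, $\F(ie_2,ie_2)=\kappa^2$, and $\F(e_1,ie_2)=0$. So $H^1=\R e_+\oplus\R\bar e_+\oplus Y$, where $Y$ is the $\F$-orthogonal complement of the first two summands. All three summands are invariant, and this defines $\pi$. Given $h\in Y$, write $e^{t\LL}h=k(t)+h^\perp(t)$, where $k(t)$ is the $L^2$-projection onto $\ker\LL$. Conservation of $\F$ and Lemma~\ref{L:coercive} with $\chi=e_1$ give $\|h^\perp(t)\|_{H^1}\lesssim\|h\|_{H^1}$. The equation then gives $\|k'(t)\|_{H^1}\lesssim\|h\|_{H^1}$. This proves (i).

Lemma~\ref{L:coercive} also shows that $\ip{L_+g}{e_1}\neq0$ for every real radial $g\neq0$ with $\ip{L_+g}g\leq0$. Taking $g=x\cdot\nabla P$, we may choose the sign of $e_+$ so that $\ip{-\Delta P}{e_1}>0$. If $\beta\leq\frac13$, then by \eqref{gram} we may take $g=(1-s)\Lambda P-s\,x\cdot\nabla P$ for any $s\in[0,1]$. The pairing $\ip{L_+g}{e_1}$ is negative at $s=1$, hence also at $s=0$.
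\end{proof}

\section{Modulation analysis}\label{S:mod}

Here $u$ is a solution with $S_\omega(u)\leq d(\omega)$, and $\delta(t)=\dist(u(t),\OO_\omega)$. The monotone quantity in the next proof is of the kind used in \cite{GSS} to prove instability.

\begin{proposition}\label{P:tube}
There are $\delta_0>0$ and $C_0\geq1$, independent of $u$ and locally uniform in $\omega$, such that if $\delta<\delta_0$ on $[t_1,t_2]$, then
\begin{equation}\label{tube}
|V(u(t))|\leq C_0\delta(t)\ \text{ on }[t_1,t_2]\qtq{and}\int_{t_1}^{t_2}\delta(t)\,dt\leq C_0[\delta(t_1)+\delta(t_2)].
\end{equation}
\end{proposition}

\begin{proof}
The first bound holds because $V$ is locally Lipschitz and vanishes on $\OO_\omega$. For the second we may assume that $\delta$ never vanishes, since otherwise $\delta\equiv0$. The implicit function theorem provides $C^1$ functions $\theta,y$ such that
\[
u(t,x+y(t))=e^{i\omega t+i\theta(t)}[P(x)+h(t,x)],\qquad\ip{h_2}P=0,\quad\ip{h_1}{\nabla P}=0,
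\]
and $\|h\|_{H^1}\sim\delta$. The equation becomes
\[
i\partial_th=S_\omega'(P+h)+\theta'(P+h)+iy'\cdot\nabla(P+h).
\]
Up to errors of size $O(\delta^2+\delta|\theta'|+\delta|y'|)$ in $H^{-1}$, this reads
\[
\partial_th_1=L_-h_2+y'\cdot\nabla P,\qquad-\partial_th_2=L_+h_1+\theta'P.
\]
Pairing with $\nabla P$ and $P$, respectively, we obtain
\begin{equation}\label{param}
|\theta'|+|y'|\lesssim\delta.
\end{equation}
Since $\chi_\omega\perp P$, pairing the second equation with $\chi_\omega$ gives
\[
\tfrac d{dt}\ip{h_2}{\chi_\omega}=-\ip{L_+h_1}{\chi_\omega}+O(\delta^2).
\]
The hypothesis $S_\omega(u)\leq d(\omega)$ implies $\F(h,h)\leq C\delta^3$. By Lemma~\ref{L:coercive}, therefore, $|\ip{L_+h_1}{\chi_\omega}|\gtrsim\delta$. So the derivative of $\ip{h_2}{\chi_\omega}$ has a fixed sign and size at least $c\delta$. Integrating it proves \eqref{tube}.
\end{proof}

\begin{corollary}\label{C:exp}
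If $\delta(t)<\delta_0$ for all large $t$, then there are $\theta_0\in\R$, $y_0\in\R^3$, and $c>0$ such that
\[
\|u(t)-e^{i\theta_0+i\omega t}P_\omega(\cdot-y_0)\|_{H^1}\lesssim e^{-ct}\qtq{for}t\geq0.
\]
\end{corollary}

\begin{proof}
By \eqref{tube}, $\delta$ is integrable at infinity. Let $t_2\to\infty$ along a sequence on which $\delta\to0$. We get $\int_t^\infty\delta\leq C_0\delta(t)$ for large $t$, and hence $\int_t^\infty\delta\lesssim e^{-t/C_0}$. The flow is Lipschitz near $\OO_\omega$ over unit times, so $\delta(t)\lesssim\min_{[t,t+1]}\delta\lesssim e^{-t/C_0}$ for large $t$. By \eqref{param}, $\theta$ and $y$ converge at the same rate.
\end{proof}

\section{Concentration compactness}\label{S:cc}

We treat two settings together:
\begin{itemize}
\item[(I)] $\W=\W(m,e)$, $H=E+M$, and $\OO$ is the union of the orbits $\OO_\omega\subset\W$;
\item[(II)] $\W=\W_\omega$ with $0<\omega<\omega_2$, $H=S_\omega$, and $\OO=\OO_\omega$.
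\end{itemize}
The number $\omega_2>\omega_1$ will be fixed in Lemma~\ref{L:lower}. By \eqref{dprime} we may require $\partial_\omega M(P_\omega)<0$ on $(0,\omega_2)$.

In both settings $\OO$ consists of finitely many orbits. Each of them satisfies $\partial_\omega M(P_\omega)<0$, and we have $S_\omega\leq d(\omega)$ and $H\leq H(P_\omega)$ on $\W$; in (I) this follows from \eqref{solitoninW}. Put $\delta(t)=\dist(u(t),\OO)$. We choose $\delta_0$ and $C_0$ so that Proposition~\ref{P:tube} applies to each orbit and the $\delta_0$-neighborhoods of the orbits are disjoint. If $\OO=\emptyset$, we put $\delta\equiv\delta_0=C_0=1$.

\begin{proposition}\label{P:rigid}
Let $u$ be a solution in $\W$ that does not scatter forward. Then $\dist(u(t),\OO_\omega)\to0$ as $t\to\infty$ for some $\OO_\omega\subset\OO$. If $u$ does not scatter backward either, then $u_0\in\OO$.
\end{proposition}

Assume that such solutions exist, and let $H_c$ be the infimum of $H$ over them. We call one of them \emph{minimal} if $H(u)=H_c$.

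\begin{lemma}\label{L:minimal}
Minimal solutions exist. Each of them is compact on $[0,\infty)$ and has zero momentum.
\end{lemma}

\begin{proof}
Suppose $f_n\in\W$ and $f_n\rightharpoonup\phi\neq0$. Then $\phi\in\W$ and $H(\phi)\leq\liminf H(f_n)$, and the convergence is strong if $H(f_n)\to H(\phi)$. In (I) this follows from Lemma~\ref{L:split}, \eqref{BL}, and \eqref{coercive}. In (II) it follows from Lemma~\ref{L:well}(i) and \eqref{BL}.

Applying Lemma~\ref{L:bubble} to a minimizing sequence therefore produces a minimal solution. If $u$ is minimal and $t_n\to\infty$, apply the same lemma to $u(t_n)$. The weak limit satisfies $H(\phi)\geq H_c=H(u)$, so the convergence is strong.

Finally, $e^{-ix\cdot Z(u)/(2M(u))}u_0$ has the same $M,B,D$ as $u_0$, while $A$ is smaller by $|Z(u)|^2/(4M(u))$. So it lies in $\W$. By Galilean invariance its evolution does not scatter forward, and minimality forces $Z(u)=0$.
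\end{proof}

Let $V_\pm(t)$ denote the positive and negative parts of $V(u(t))$.

\begin{lemma}\label{L:lower}
There is $\omega_2>\omega_1$ for which the following holds in both settings. Let $u$ be a solution in $\W$ that does not scatter forward and is compact on $I=[0,\infty)$ or $I=\R$. Then there are $c_0>0$ and $0<\eta\leq\min\{\delta_0,c_0/(16C_0^2)\}$ such that, for $t\in I$,
\begin{equation}\label{lower}
\delta(t)\geq\delta_0\ \Longrightarrow\ \int_t^{t+1}V_+\geq c_0,\qquad\quad V(u(t))<0\ \Longrightarrow\ \delta(t)<\eta.
\end{equation}
\end{lemma}

\begin{proof}
In (I) we have $V\geq0$, so only the first implication needs proof. Suppose it fails for every $c_0$. Compactness and continuity of the flow then yield a nonzero solution in $\W$, with data outside $\OO$, whose virial vanishes on $[0,1]$. This contradicts Lemma~\ref{L:zero}.

In (II) it suffices to treat $\omega$ in a neighborhood of an arbitrary $\omega_0\in(0,\omega_1]$. We have $\|e^{it\Delta}f\|_{X(\R)}\lesssim(M(f)A(f))^{1/4}$. So Lemma~\ref{L:criterion}(ii) gives $A(u(t))\geq a_0>0$, uniformly in $t$, in $u$, and in $\omega$ near $\omega_0$. By Lemma~\ref{L:well}(ii), for each $r>0$ there are $c(r)>0$ and a neighborhood of $\omega_0$ on which
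\[
\delta(t)\geq r\quad\Longrightarrow\quad V(u(t))\geq c(r).
\]
By continuity of the flow near $\OO_{\omega_0}$, there is $r_0>0$, uniform for $\omega$ near $\omega_0$, such that $\delta(t)\geq\delta_0$ implies $\delta\geq r_0$ on $[t,t+1]$. Put $c_0=c(r_0)$ and $\eta=\min\{\delta_0,c_0/(16C_0^2)\}$. Then \eqref{lower} holds for $\omega$ in the neighborhoods corresponding to both $r=r_0$ and $r=\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rigid}]
\emph{Step 1. Counting excursions.} Let $u$ and $I$ be as in Lemma~\ref{L:lower}, and let $a<b$ be integers in $I$. Call an interval $[k,k+1]$ with $k\in\mathbb Z$ \emph{outer} if $\delta\geq\delta_0$ somewhere on it. Let $N$ be the number of outer intervals in $[a,b]$. The remaining intervals form at most $N+1$ blocks, on each of which Proposition~\ref{P:tube} applies. As $\delta$ is bounded,
\begin{equation}\label{count1}
\int_a^b\delta\leq C_1(N+1),
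\end{equation}
with $C_1$ independent of $a$ and $b$.

By \eqref{lower}, an outer interval satisfies $\int_k^{k+2}V_+\geq c_0$. Summing gives $\int_a^{b+1}V_+\geq c_0N/2$. On an outer interval we also have $\int V_-\leq C_0\eta\leq c_0/8$. On a block, $V_-$ is supported between the first and the last time at which $\delta\leq\eta$. Applying \eqref{tube} between these times gives $\int V_-\leq2C_0^2\eta\leq c_0/8$. Altogether,
\begin{equation}\label{count2}
\int_a^bV(u(t))\,dt\geq\frac{c_0}8(2N-1)-\int_b^{b+1}V_+.
\end{equation}

\emph{Step 2. Forward convergence.} Let $u$ be minimal, and take $a=0$. By Lemma~\ref{L:minimal}, we may apply Lemma~\ref{L:virial} with $\eps=c_0/(8C_1)$. Together with \eqref{count1}, it gives
\[
\int_0^bV(u(t))\,dt\leq C+\frac{c_0}8(N+1)
\]
uniformly in $b$. Comparing with \eqref{count2}, we see that $N$ stays bounded as $b\to\infty$. Thus $\OO\neq\emptyset$ and $\delta(t)<\delta_0$ for large $t$. By Corollary~\ref{C:exp}, $u$ converges exponentially to an orbit $\OO_\omega\subset\OO$.

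It follows that $H_c=H(P_\omega)=\max_\W H$. So every solution in $\W$ that does not scatter forward is minimal, and the first assertion is proved.

\emph{Step 3. No return.} Suppose $u$ scatters in neither direction. Since $\W$ is invariant under conjugation, Step~2 applies also to $\bar u(-t)$. So $u$ is compact on $\R$, has zero momentum, and $\delta$ decays exponentially at both ends. Lemma~\ref{L:virial} gives $|\int_\R V(u(t))\,dt|\leq\eps\int_\R\delta$ for every $\eps>0$, so this integral vanishes. Letting $a\to-\infty$ and $b\to\infty$ in \eqref{count2}, we find that there are no outer intervals. Then \eqref{tube} holds on every interval, and hence $\delta\equiv0$.
\end{proof}

\section{Construction and uniqueness of the special solutions}\label{S:special}

We again assume $\partial_\omega M(P_\omega)<0$ and use the notation of Section~\ref{S:spectral}. The following statement parallels those in \cite{DM,DR}. We prove it by the Lyapunov--Perron method for the time-one map.

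\begin{proposition}\label{P:Ga}
For each $a\in\R$ there is a unique solution $G^a$ such that
\begin{equation}\label{Ga}
\|e^{-i\omega t}G^a(t)-P-ae^{-\kappa t}e_+\|_{H^1}\lesssim e^{-2\kappa t}\qtq{as}t\to\infty.
\end{equation}
If a solution obeys $\|u(t)-e^{i\omega t}P\|_{H^1}\lesssim e^{-ct}$ for $t\geq0$ and some $c>0$, then $u=G^a$ for some $a$.
\end{proposition}

\begin{proof}
All norms in this proof are those of $H^1$. For a solution $u$, the sequence $z_n=e^{-i\omega n}u(n)-P$ satisfies
\begin{equation}\label{recursion}
z_{n+1}=Uz_n+\RR(z_n),\qquad U=e^{-\LL}.
\end{equation}
By smoothness of the flow, $\RR(0)=0$ and $\|\RR(z)-\RR(z')\|\lesssim(\|z\|+\|z'\|)\|z-z'\|$ near zero. By Lemma~\ref{L:spectrum}, $\|U^{-n}(1-\pi)\|\lesssim1+n$ and $\|U^{-n}\|\lesssim e^{\kappa n}$ for $n\geq0$. Consider the equation
\begin{equation}\label{fixed}
z_n=ae^{-\kappa n}e_+-\sum_{k\geq n}U^{n-1-k}\RR(z_k),\qquad n\geq n_0.
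\end{equation}
Equip the set of sequences with $\|z_n-ae^{-\kappa n}e_+\|\leq e^{-3\kappa n/2}$ with the metric $\sup_ne^{3\kappa n/2}\|z_n-z_n'\|$. On this set the sum in \eqref{fixed} is $O_a(e^{-2\kappa n})$, and its Lipschitz constant is $O_a(e^{-\kappa n_0})$. So for every large $n_0$, \eqref{fixed} has exactly one solution there. It satisfies \eqref{recursion} and therefore defines a solution $G^a$. Expanding the flow on each $[n,n+1]$ gives \eqref{Ga}.

Conversely, suppose \eqref{recursion} holds with $\|z_n\|\lesssim e^{-cn}$. Since $U^{-n}(1-\pi)z_n\to0$,
\[
(1-\pi)z_n=-\sum_{k\geq n}U^{n-1-k}(1-\pi)\RR(z_k)=O(e^{-2cn}),
\]
while $\pi z_{n+1}=e^{-\kappa}\pi z_n+O(e^{-2cn})$. If $2c<\kappa$, this improves $c$ to $2c$. After finitely many steps, decreasing $c$ slightly if needed, we may assume $2c>\kappa$. Then the increments $U^{-n-1}\RR(z_n)$ of $U^{-n}z_n$ are summable. The limit of $U^{-n}z_n$ is annihilated by $1-\pi$, so it equals $ae_+$ for some $a$, and \eqref{fixed} holds. This gives first $z_n=O(e^{-\kappa n})$ and then $z_n=ae^{-\kappa n}e_++O(e^{-2\kappa n})$. Uniqueness of the fixed point yields $u=G^a$, as well as uniqueness in \eqref{Ga}.
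\end{proof}

By uniqueness, $G^0=e^{i\omega t}P$, each $G^a$ is radial, and
\begin{equation}\label{shift}
e^{-i\omega s}G^a(t+s)=G^{ae^{-\kappa s}}(t).
\end{equation}

\begin{lemma}\label{L:sides}
If $\beta(\omega)\leq\frac13$, then $G^{1}(t)\in\TT$ and $G^{-1}(t)\notin\TT$ for large $t$.
\end{lemma}

\begin{proof}
By \eqref{Ga} and Lemma~\ref{L:spectrum}(ii), $V(G^{\pm1}(t))=\mp ce^{-\kappa t}+O(e^{-2\kappa t})$ with $c>0$. This proves the first claim. Let $f=G^{-1}(t)$. Since $v_P'(1)\leq0$, we have $v_f'(1)\leq Ce^{-\kappa t}$. For $\lambda\in[0,1]$ and large $t$,
\[
v_f(\lambda)\geq V(f)-v_f'(1)(1-\lambda)+3D(f)(1-\lambda)^2\geq V(f)-Ce^{-2\kappa t}>0.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:special}]
Set $\G_\omega^\pm=G^{\pm1}$. By \eqref{Ga}, these solutions have the mass and energy of $P_\omega$, and
\[
A(\G_\omega^\pm(t))=A_\omega\pm2e^{-\kappa t}\ip{-\Delta P_\omega}{e_1}+O(e^{-2\kappa t}).
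\]
Lemma~\ref{L:spectrum}(ii) gives the gradient inequalities for large $t$. They persist for all $t$ by Proposition~\ref{P:KOPV}(iii). If $\dist(u(t),\OO_\omega)\to0$, then $S_\omega(u)=d(\omega)$. The last assertion therefore follows from Corollary~\ref{C:exp}, Proposition~\ref{P:Ga}, and \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (i) follows from Lemmas~\ref{L:invariant} and~\ref{L:var}(ii). For $\omega\in\Omega$, the solutions $\G_\omega^\pm$ exist by \eqref{dprime}. By Lemmas~\ref{L:sides} and~\ref{L:invariant}, $\G_\omega^+$ stays in $\TT$ and $\G_\omega^-$ stays outside it.

In (ii), $u$ lies in $\W(M(u),E(u))$. Suppose it fails to scatter in some direction, which we may take to be forward. By Proposition~\ref{P:rigid} and \eqref{solitoninW}, it converges to $\OO_\omega$ for some $\omega\in\Omega$. By Theorem~\ref{T:special}, it is the soliton or $\G_\omega^-$ up to symmetries, since $\G_\omega^+$ lies in $\TT$. The second assertion of Proposition~\ref{P:rigid} shows that $\G_\omega^-$ scatters backward.

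If $\omega\leq\omega_1$, Lemma~\ref{L:var}(iv) gives $\EE^*(M(P_\omega))\geq E(P_\omega)$, and Lemma~\ref{L:var}(iii) gives the reverse inequality. So $\omega\in\Omega$. By Proposition~\ref{P:KOPV}(ii), $M(P_\omega)$ decreases strictly from $\infty$ to $m_3$ on $(0,\omega_1]$.

Finally, let $m=M(P_\omega)$ with $\omega\leq\omega_1$, and let $\xi\neq0$. The function $f=e^{ix\cdot\xi}\G_\omega^+(t_0)$ has mass $m$ and energy $\EE^*(m)+\frac12m|\xi|^2$. As $t_0\to\infty$, $v_f\to v_{P_\omega}+m|\xi|^2$ uniformly on $[0,1]$, so $f\notin\TT$ for large $t_0$. Its evolution is a Galilean transform of $\G_\omega^+$. It scatters in neither direction and is not a soliton, even a moving one. Hence (ii) fails at this energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:well}]
Part (ii) is Proposition~\ref{P:KOPV}(iii), which also shows that each of the three conditions is preserved by the flow. Part (i) follows from Proposition~\ref{P:rigid} in setting (II) and Theorem~\ref{T:special}. In case (iii),
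\[
\tfrac14B(u(t))\geq\tfrac12A(u(t))-S_\omega(u)>\tfrac16A_\omega\qtq{for all}t,
\]
which rules out scattering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:boundary}]
Let $(m,e)\in\partial\K$ with $m>0$. The monotonicity of $\EE$, which is strict where $\EE$ is finite, gives $e<\EE(m')$ for all $m'<m$. If $f\in\TT$, then $v_f$ has two zeros $\lambda_-<\lambda_+$ with $\lambda_-<1$, and $p_f$ attains its minimum over $[\lambda_-,\infty)$ at $\lambda_+$. Hence $E(f)\geq E(f^{\lambda_+})\geq\EE(M(f))$. Since $\TT$ is open, we conclude that
\begin{equation}\label{Tmin}
E>e\ \text{ on }\TT\cap\{M<m\}\qtq{and}E\geq e\ \text{ on }\TT\cap\{M=m\}.
\end{equation}
Each competitor $f$ for $\EE^*(m)$ is the limit of $f^\lambda\in\TT$ as $\lambda\downarrow1$. Thus $e\leq\EE^*(m)$.

Suppose $f\in\TT$ has mass-energy $(m,e)$. Then $|f|\in\TT$ as well. By \eqref{Tmin}, $A(|f|)=A(f)$, and $|f|$ is a local minimizer of $E$ at mass $m$. So $|f|$ solves \eqref{ground} for some $\omega$. As in Lemma~\ref{L:zero}, $|f|$ is positive and $f/|f|$ is constant. Hence $f\in\OO_\omega$.

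In particular, no $\omega\in\Omega$ has $(M(P_\omega),E(P_\omega))=(m,e)$, because $\G_\omega^+(0)$ lies in $\TT$ and is not a soliton. By Theorem~\ref{T:main}(ii), every solution with mass-energy $(m,e)$ and data outside $\TT$ scatters in both directions. This proves the dichotomy, and it shows that the solitons on $\partial\K$ lie in $\TT$.

Suppose one such $P_\omega$ is not orbitally stable. Then for every small $\eps>0$ there are $f_n$ with
\[
(M(f_n),E(f_n))\to(m,e),\qquad\dist(f_n,\OO_\omega)=\eps,\qquad\|f_n-P_\omega\|_{H^1}\leq2\eps.
\]
Pass to a weak limit $\phi$. For small $\eps$ we have $\phi\in\TT$, and $E(f_n-\phi)\geq\frac14A(f_n-\phi)$ by Gagliardo--Nirenberg. By \eqref{BL}, $M(\phi)\leq m$ and $E(\phi)\leq e$. By \eqref{Tmin} both are equalities, so $f_n\to\phi$ strongly. Thus $\phi$ lies on a soliton orbit of mass $m$, at distance $\eps$ from $\OO_\omega$. There are only finitely many such orbits, so this is impossible for small $\eps$.
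\end{proof}

\begin{remark}
Let $m\in[m_0,m_2]$, and suppose $\EE^*(m)=\EE(m)$. By Lemma~\ref{L:var}(ii) and \eqref{lions}, a minimizing sequence for $\EE^*(m)$ has a nonzero weak limit $\phi$ after translations. By Lemmas~\ref{L:split} and~\ref{L:var}(i), $\phi\in\NN$ and $\phi$ attains $\EE(m)$. It is not a soliton, because the solitons on $\partial\K$ lie in $\TT$. Hence $\EE^*(m)>\EE(m)$ whenever $\EE(m)$ is attained only by solitons.
\end{remark}

\begin{remark}\label{R:fail}
If $\partial_\omega M(P_\omega)>0$, then $d$ is strictly convex near $\omega$. For $\nu<\omega$ close to $\omega$ we then have $A_\nu<A_\omega$ and $S_\omega(P_\nu)=d(\nu)+(\omega-\nu)d'(\nu)<d(\omega)$. So the soliton $P_\nu$ violates Theorem~\ref{T:well}(i) at this frequency.
\end{remark}

\end{document}
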